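\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cR {\mathcal R}
\def \cB {\mathcal B}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of Klartag's theorem \\ on nearly radial marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag proved that a probability measure which gives little mass to
low-dimensional subspaces has $d$-dimensional marginals that are
$\eps$-close to being spherically symmetric. We give a short,
self-contained proof, based on a monotone iteration of matrices and on one
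variance estimate. The constants are explicit. For an absolutely continuous
measure on $\RR^n$ it suffices that $n \geq (15/\eps)^{2d+12}$, and a few
more lines lower the exponent to $d+6$.
\end{abstract}

\section{Introduction}

This note gives a short proof of the main theorem of Klartag \cite{K}, an
analogue of Dvoretzky's theorem for measures which had been suggested by
Gromov \cite[Section 1.2.F]{gromov}. The theorem says that a measure which
is spread over many dimensions has linear images that are nearly invariant
under rotations. We recall from \cite{K} the two definitions that make this
precise. All measures below are Borel.

\begin{definition}
Let $\eta > 0$. A probability measure $\mu$ on $\RR^n$ is
``$\eta$-decent'' if
$$ \mu(E) \leq \eta \dim(E) $$
for every linear subspace $E \subseteq \RR^n$. It is ``decent'' if this
holds with $\eta = 1/n$.
\end{definition}

The choice $E = \{0\}$ shows that such a measure has no atom at the origin.
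We write $T_*\mu$ for the image of $\mu$ under a map $T$, and $\mu|_X$ for
$\mu$ conditioned on a set $X$ of positive measure. For $x \neq 0$ let
$\cR(x) = x/|x|$, and for an interval $J \subseteq (0,\infty)$ let
$S(J) = \{ x \in \RR^d ; |x| \in J \}$. Let $\sigma$ be the uniform
probability measure on $S^{d-1}$. The transportation distance $W_1$ between
two probability measures on $S^{d-1}$ is the infimum, over all their
couplings, of the expected geodesic distance.

\begin{definition}[Gromov]
Let $\eps > 0$. A probability measure $\tau$ on $\RR^d$ is
``$\eps$-radial'' if
$$ W_1 \left( \cR_*(\tau|_{S(J)}), \sigma \right) \leq \eps $$
whenever $J \subseteq (0,\infty)$ is an interval with
$\tau(S(J)) \geq \eps$. It is ``proper'' if $\tau(\{0\}) = 0$.
\end{definition}

\begin{theorem} \label{main}
Let $d, n$ be positive integers, let $0 < \eps < 1$, and let $\eta > 0$
satisfy
\begin{equation} \label{eq_hyp}
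\eta^{-1} \geq (15/\eps)^{2d+12}.
\end{equation}
Then every $\eta$-decent probability measure $\mu$ on $\RR^n$ admits a
linear map $T: \RR^n \to \RR^d$ for which $T_*\mu$ is $\eps$-radial and
proper. In particular, this applies to all decent measures on $\RR^n$ once
$n \geq (15/\eps)^{2d+12}$.
\end{theorem}

Theorem 1.3 of \cite{K} is the same statement with the threshold
$(C/\eps)^{Cd}$, for an unspecified universal constant $C$. Both of its
parts therefore follow, with $C = 15$. Klartag observes that the exponent
cannot be smaller than $d-1$, and asks for the best constant in it. A remark
in Section \ref{sec_proof} replaces $2d+12$ by $d+6$, so the best exponent
is $d + O(1)$.

\medskip
The only earlier proof that we know for general $d$ is the one in \cite{K},
where a topological argument of Gromov for $d \leq 2$ is also mentioned. We
keep Klartag's plan: first apply a linear map after which the directions
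$\cR(x)$ have a small second moment along every axis, and then apply a
Gaussian random matrix. Both steps are carried out differently.

\medskip
In \cite{K}, the random step rests on a decomposition of the measure into
almost orthogonal tuples of vectors, in the spirit of Bourgain,
Lindenstrauss and Milman. The image of a tuple is compared with a family of
independent Gaussian vectors, that family is handled by large deviation
bounds for empirical measures, and the pieces are reassembled by showing
that near-radiality survives mixing. Such tuples appear again in
\cite{K2}. Here we look at only two points at a time. The expectation of a
Gaussian marginal is exactly radial, so it is enough to bound the variance
of the mass of a set. The comparison of a random marginal with its mean goes
back to Sudakov \cite{sudakov}, and the use of pairs of points for this
purpose to Diaconis and Freedman \cite{DF}; see also Dasgupta, Hsu and Verma
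\cite{DHV} and D\"umbgen and Zerial \cite{DZ}. Those works make assumptions
on the distribution of $|x|$. We need none, because we estimate covariances
by Gebelein's inequality \cite{gebelein}, which applies to indicator
functions and sees only the angle between the two points.

\medskip
The linear position is obtained in \cite[Section 5]{K} in three stages: a
determinant is maximized for measures that vanish on hyperplanes, the result
is extended by approximation, and heavy subspaces are treated by induction
on the dimension. For finitely supported measures see Barthe \cite{barthe}
and Forster \cite{forster}. We obtain the position in a single stage, as the
limit of an explicit monotone sequence of matrices. The recursion comes from
robust statistics. It is the regularized version of Tyler's iteration
\cite{tyler}, whose fixed points were studied for finite samples, by
optimizing a penalized likelihood, by Pascal, Chitour and Quek \cite{PCQ},
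Ollila and Tyler \cite{OT} and Sun, Babu and Palomar \cite{SBP}.
Monotonicity arguments have been used in that subject since Maronna
\cite{maronna}, and the trace computation by which we exclude a singular
limit is akin to the one in \cite[Lemma 5.2]{K}.

\medskip
The proof consists of three lemmas, independent of each other. Section
\ref{sec_cells} reduces $\eps$-radiality to a condition on the masses of
finitely many cells. Section \ref{sec_gauss} bounds the variance of the mass
of one cell, and Section \ref{sec_position} constructs the position. They
are combined in Section \ref{sec_proof}, which ends with two remarks. No
result of the papers cited above is used without proof.

\medskip
Throughout, $x \cdot y$ is the scalar product and $x \otimes x$ is the
matrix $(x_i x_j)$. For symmetric matrices, $M \leq M'$ means that $M' - M$
is positive semi-definite. The letter $\Gamma$ always stands for a
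$d \times n$ matrix with independent standard Gaussian entries.

\section{Polar cells}
\label{sec_cells}

We cut $\RR^d$ into shells of equal mass, and each shell into narrow
sectors. The number of the resulting cells depends only on $d$ and $\eps$.

\begin{lemma} \label{lem_cells}
Let $0 < \eps < 1$, and let $\nu$ be an absolutely continuous probability
measure on $\RR^d$, invariant under all orthogonal maps. Then there is a
partition $\cB$ of $\RR^d \setminus \{0\}$ into at most
$L = 33 \eps^{-2} (15/\eps)^d$ Borel sets, such that a probability measure
$\tau$ on $\RR^d$ is $\eps$-radial whenever
$$ \Delta(\tau) := \sum_{B \in \cB} |\tau(B) - \nu(B)| \leq \eps^2/16. $$
\end{lemma}

\begin{proof}
Take a maximal subset of $S^{d-1}$ whose points are at Euclidean distance
more than $\eps/7$ from each other. Comparing volumes, we see that it has at
most $(1 + 14/\eps)^d \leq (15/\eps)^d$ points. Assign every point of the
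sphere to a nearest one of them. This yields a Borel partition
$Q_1,\ldots,Q_N$ of $S^{d-1}$ into $N \leq (15/\eps)^d$ sets of geodesic
diameter at most $\pi \eps/7 \leq \eps/2$. Any probability measure $\lambda$
on $S^{d-1}$ satisfies
\begin{equation} \label{eq_transport}
W_1(\lambda,\sigma) \leq \frac{\eps}{2}
 + \frac{\pi}{2} \sum_{j=1}^N |\lambda(Q_j) - \sigma(Q_j)|,
\end{equation}
since we may match a mass of $\min \{ \lambda(Q_j), \sigma(Q_j) \}$ inside
each $Q_j$, and move what remains by a distance of at most $\pi$.

Let $m = \lceil 32/\eps^2 \rceil \leq 33/\eps^2$. As $\nu$ vanishes on
spheres, we may split $(0,\infty)$ into intervals $I_1,\ldots,I_m$ with
$\nu(S(I_i)) = 1/m$. Write $S_j(J) = \{ x \in S(J) ; \cR(x) \in Q_j \}$, and
let $\cB$ consist of the sets $S_j(I_i)$. By invariance,
$\nu(S_j(I_i)) = \sigma(Q_j)/m$. Given $\tau$ as in the lemma and an
interval $J \subseteq (0,\infty)$, set
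$$ \Delta_i = \sum_{j=1}^N \Big| \tau(S_j(I_i)) - \frac{\sigma(Q_j)}{m} \Big|,
\qquad
D(J) = \sum_{j=1}^N \big| \tau(S_j(J)) - \sigma(Q_j) \tau(S(J)) \big|. $$
Then $\sum_i \Delta_i = \Delta(\tau)$. The triangle inequality gives
$$ |\tau(S(I_i)) - 1/m| \leq \Delta_i, \qquad D(I_i) \leq 2 \Delta_i,
\qquad D(J) \leq \sum_{i=1}^m D(J \cap I_i). $$
All but at most two of the $I_i$ are contained in $J$ or disjoint from it.
For the exceptional ones we use
$D(J \cap I_i) \leq 2 \tau(S(I_i)) \leq 2\Delta_i + 2/m$. Hence
$$ D(J) \leq 2 \Delta(\tau) + 4/m \leq \eps^2/4. $$
If $\tau(S(J)) \geq \eps$, then by (\ref{eq_transport}),
\[ W_1 \left( \cR_*(\tau|_{S(J)}), \sigma \right)
 \leq \frac{\eps}{2} + \frac{\pi}{2} \cdot \frac{D(J)}{\tau(S(J))}
 \leq \frac{\eps}{2} + \frac{\pi \eps}{8} < \eps. \qedhere \]
\end{proof}

\section{Gaussian marginals}
\label{sec_gauss}

We first recall Gebelein's inequality together with its usual proof. Let
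$u, v \in S^{n-1}$ and $\rho = u \cdot v$. Then $U = \Gamma u$ and
$V = \Gamma v$ are standard Gaussian vectors in $\RR^d$, and
$$ \EE \, e^{s \cdot U - |s|^2/2} \, e^{t \cdot V - |t|^2/2}
 = e^{\rho \, s \cdot t} \qquad (s, t \in \RR^d). $$
The Hermite polynomials $h_\alpha$, defined for multi-indices $\alpha$ by
$e^{s \cdot z - |s|^2/2} = \sum_\alpha h_\alpha(z) s^\alpha / \sqrt{\alpha!}$,
form an orthonormal basis of $L^2$ of the standard Gaussian measure, with
$h_0 = 1$. Comparing coefficients above, we find
$\EE h_\alpha(U) h_{\alpha'}(V) = \delta_{\alpha \alpha'} \rho^{|\alpha|}$,
where $|\alpha| = \alpha_1 + \ldots + \alpha_d$. Thus, for square-integrable
$f = \sum a_\alpha h_\alpha$ and $g = \sum b_\alpha h_\alpha$,
\begin{equation} \label{eq_gebelein}
\Cov(f(U), g(V)) = \sum_{\alpha \neq 0} a_\alpha b_\alpha \rho^{|\alpha|}
 \leq |\rho| \sqrt{\EE f(U)^2 \cdot \EE g(V)^2}.
\end{equation}

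\begin{lemma} \label{lem_var}
Let $\beta > 0$, and let $\mu$ be a probability measure on $\RR^n$ with
$\mu(\{0\}) = 0$ and
\begin{equation} \label{eq_position}
\int (\cR(x) \cdot \theta)^2 \, d\mu(x) \leq \beta
 \qquad \text{for all} \ \theta \in S^{n-1}.
\end{equation}
Then for every Borel set $B \subseteq \RR^d$,
$$ \Var \big( \Gamma_*\mu(B) \big) \leq \sqrt{\beta} \cdot \EE \, \Gamma_*\mu(B). $$
\end{lemma}

\begin{proof}
For $x, y \neq 0$ put $p(x) = \PP(\Gamma x \in B)$ and
$\rho(x,y) = \cR(x) \cdot \cR(y)$. We apply (\ref{eq_gebelein}) with
$u = \cR(x)$, $v = \cR(y)$, $f(z) = 1_B(|x| z)$ and $g(z) = 1_B(|y| z)$.
Since $\Gamma_*\mu(B) = \int 1_B(\Gamma x) \, d\mu(x)$, Fubini's theorem and
the Cauchy--Schwarz inequality give
\begin{align*}
\Var \big( \Gamma_*\mu(B) \big)
 &= \iint \Cov \big( 1_B(\Gamma x), 1_B(\Gamma y) \big) \, d\mu(x) \, d\mu(y) \\
 &\leq \iint |\rho(x,y)| \sqrt{p(x) p(y)} \, d\mu(x) \, d\mu(y)
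 \leq \Big( \iint \rho^2 \, d\mu \, d\mu \Big)^{1/2} \int p \, d\mu.
\end{align*}
Here $\iint \rho^2 \, d\mu \, d\mu \leq \beta$, by (\ref{eq_position}) with
$\theta = \cR(y)$, and $\int p \, d\mu = \EE \, \Gamma_*\mu(B)$.
\end{proof}

\section{Finding the position}
\label{sec_position}

It remains to arrange (\ref{eq_position}). This is where decency enters, and
it is applied to just one subspace besides $\{0\}$.

\begin{lemma} \label{lem_position}
Let $\mu$ be an $\eta$-decent probability measure on $\RR^n$, and let
$\beta > \eta$. Then there is an invertible $n \times n$ matrix $A$ with
$$ \int (\cR(Ax) \cdot \theta)^2 \, d\mu(x) \leq \beta
 \qquad \text{for all} \ \theta \in S^{n-1}. $$
\end{lemma}

\begin{proof}
All integrals are over $\RR^n \setminus \{0\}$, a set of full measure.
Define positive definite matrices by $M_0 = \Id$ and
\begin{equation} \label{eq_iteration}
A_j = M_j^{-1/2}, \qquad
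M_{j+1} = \Id + \frac{1}{\beta} \int \frac{x \otimes x}{|A_j x|^2} \, d\mu(x)
\qquad (j \geq 0).
\end{equation}
The integrand is bounded, since $A_j$ is invertible. Clearly $M_1 \geq M_0$.
Inversion reverses the order of positive definite matrices, so
$M_{j+1} \geq M_j$ implies $|A_{j+1} x| \leq |A_j x|$ for all $x$, and this
in turn implies $M_{j+2} \geq M_{j+1}$. By induction, the matrices
$A_j^2 = M_j^{-1}$ decrease. They therefore converge, and by the continuity
of the square root, $A_j$ tends to a positive semi-definite matrix $A$.

Put $w_j(x) = A_{j+1} x / |A_j x|$. Then $|w_j| \leq 1$, and
$w_j(x) \to \cR(Ax)$ whenever $Ax \neq 0$. Multiplying the formula for
$M_{j+1}$ by $A_{j+1}$ on the left and on the right, we get
\begin{equation} \label{eq_identity}
\Id = A_{j+1}^2 + \frac{1}{\beta} \int w_j \otimes w_j \, d\mu.
\end{equation}
Let $P$ be the orthogonal projection onto $E = \ker A$. We multiply
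(\ref{eq_identity}) by $P$ and take the trace:
$$ \dim(E) = \Tr(P A_{j+1}^2) + \frac{1}{\beta} \int |P w_j|^2 \, d\mu. $$
As $A$ is symmetric, $PA = 0$. Hence the first term on the right tends to
zero, and $|P w_j|^2$, which never exceeds one, tends to zero outside $E$.
By bounded convergence and decency,
$$ \dim(E) \leq \frac{\mu(E)}{\beta} \leq \frac{\eta}{\beta} \dim(E). $$
Since $\eta < \beta$, this forces $E = \{0\}$. Thus $A$ is invertible, and
in the limit (\ref{eq_identity}) becomes
\[ \int \cR(Ax) \otimes \cR(Ax) \, d\mu(x) = \beta (\Id - A^2)
 \leq \beta \, \Id. \qedhere \]
\end{proof}

\section{Proof of the theorem and two remarks}
\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be given by Lemma \ref{lem_position} with $\beta = 2\eta$. The
measure $\tilde{\mu} = A_*\mu$ has no atom at the origin and satisfies
(\ref{eq_position}). Consider the random measure
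$\tau = \Gamma_* \tilde{\mu}$ and its mean, $\nu(B) = \EE \, \tau(B)$. For
$x \neq 0$, the vector $\Gamma x$ is a centered Gaussian with covariance
$|x|^2 \Id$. The measure $\nu$ is a mixture of these laws, so it is
absolutely continuous and invariant under orthogonal maps.

Let $\cB$ be the partition that Lemma \ref{lem_cells} associates with $\nu$;
note that it is not random. By Lemma \ref{lem_var} and the Cauchy--Schwarz
inequality,
\begin{equation} \label{eq_mean}
\EE \, \Delta(\tau) \leq \sum_{B \in \cB} \sqrt{\Var(\tau(B))}
 \leq \beta^{1/4} \sum_{B \in \cB} \sqrt{\nu(B)} \leq (\beta L^2)^{1/4}.
\end{equation}
According to (\ref{eq_hyp}),
$$ \beta L^2 \leq 2 \cdot 33^2 \cdot 15^{-12} \eps^8 \leq (\eps^2/160)^4. $$
By Markov's inequality, $\Delta(\tau) \leq \eps^2/16$ with probability at
least $9/10$, and on this event $\tau$ is $\eps$-radial. Moreover, $\tau$ is
almost surely proper, because $\EE \, \tau(\{0\}) = \nu(\{0\}) = 0$. Hence
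$T = \Gamma A$ has the required properties with probability at least $9/10$.
\end{proof}

\medskip \noindent
{\it Remarks.}
\begin{enumerate}
\item Theorem \ref{main} remains true with $d+6$ in place of $2d+12$. To see
this, we show that under the assumptions of Lemma \ref{lem_var},
\begin{equation} \label{eq_sharp}
\Var \big( \Gamma_*\mu(B) \big) \leq \beta \cdot \EE \, \Gamma_*\mu(B).
\end{equation}
This is a variance counterpart of the geometric Brascamp--Lieb inequality
(compare \cite{CC}), and we claim no novelty for it. Expand
$1_B(|x| z) = \sum_\alpha a_\alpha(x) h_\alpha(z)$, so that
$\sum_\alpha a_\alpha(x)^2 = p(x) \leq 1$. The identity in
(\ref{eq_gebelein}) may then be integrated term by term, which gives
$$ \Var \big( \Gamma_*\mu(B) \big) = \sum_{\alpha \neq 0}
 \iint a_\alpha(x) a_\alpha(y) \rho(x,y)^{|\alpha|} \, d\mu(x) \, d\mu(y). $$
Each summand is at most $\beta \int a_\alpha^2 \, d\mu$. Indeed, when
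$|\alpha| = 1$ it equals
$$ \Big| \int a_\alpha(x) \cR(x) \, d\mu(x) \Big|^2
 = \sup_{\theta \in S^{n-1}}
 \Big( \int a_\alpha(x) \, (\cR(x) \cdot \theta) \, d\mu(x) \Big)^2, $$
and we use the Cauchy--Schwarz inequality and (\ref{eq_position}). When
$|\alpha| \geq 2$, the integrand is at most
$(a_\alpha(x)^2 + a_\alpha(y)^2) \rho(x,y)^2 / 2$, and (\ref{eq_position})
applies directly. Summing over $\alpha$ proves (\ref{eq_sharp}).

The bound in (\ref{eq_mean}) now improves to $(\beta L)^{1/2}$. If
$\eta^{-1} \geq (15/\eps)^{d+6}$, then
$\beta L \leq 66 \cdot 15^{-6} \eps^4 \leq (\eps^2/160)^2$, and the proof
ends as before.

\item Lemma \ref{lem_position} gives the same bound as
\cite[Lemma 5.4]{K}, and it is false for $\beta = \eta$. For example, let
$\mu$ on $\RR^2$ be the average of an absolutely continuous probability
measure and of the unit mass at a point $x_0 \neq 0$. This measure is
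$\frac12$-decent, yet for every invertible $A$ the integral in the lemma
exceeds $\frac12$ at $\theta = \cR(A x_0)$.
\end{enumerate}

\end{document}
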